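\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Semi-stable reduction]{Semi-stable reduction for varieties with trivial canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We determine which sets of integers occur as the degrees of the base changes that give a Calabi--Yau degeneration a reduced semi log canonical fiber. They are exactly the non-empty additive semigroups of positive integers. The proof uses a semi-stable minimal model program over a base of any dimension, in which the base is not blown up. When the dual complex has dimension at most one, we also show that only finitely many semigroups occur in each dimension, up to scaling.
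\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fujino \cite{fujino} proved that a semi-stable degeneration of varieties with trivial canonical divisor has a minimal model whose special fiber is reduced and semi log canonical. An arbitrary degeneration needs a base change first. In this paper, we ask which base changes suffice. For an abelian variety, there is a unique minimal one, and for an elliptic curve its degree can be read from Kodaira's classification. The general answer is different (see Theorem \ref{semigroup}).

We start with a version of Fujino's theorem over a base of arbitrary dimension. For the terms {\em{locally stable}} and {\em{slc reduction}}, see Definition \ref{def-slc}.

\begin{thm}[Semi-stable minimal model program over a higher-dimensional base]\label{main}
Let $Y$ be a smooth quasi-projective variety, let $D$ be a simple normal crossing divisor on $Y$, and put $U=Y\setminus D$. Let $f_U:X_U\to U$ be a smooth projective morphism with connected fibers $F$ such that $K_F\sim_{\mathbb Q}0$. Assume that $f_U$ has slc reduction at the generic point of every component of $D$. Then $f_U$ extends to a projective locally stable morphism
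$$
f:X\to Y
$$
such that $X$ is $\mathbb Q$-factorial and terminal and $K_X\sim_{\mathbb Q,Y}0$. In particular, $f$ is flat and all its fibers are semi log canonical.
\end{thm}

The weak semi-stable reduction theorem \cite{ak} uses an alteration of the base. In our setting, a finite cover is enough to obtain a locally stable family.

\begin{cor}\label{cover}
Let $Y$, $D$, and $f_U$ be as in Theorem {\em{\ref{main}}}, without the assumption on slc reduction. Then there is a finite surjective morphism $Y'\to Y$ from a smooth variety such that the pull-back of $f_U$ extends to a projective locally stable morphism $X'\to Y'$ with $K_{X'}\sim_{\mathbb Q,Y'}0$.
\end{cor}

Now let $Y$ be a smooth curve and let $D=P$ be a point. In this case we call $f_U$ a {\em{degeneration}}. We denote by
$$
\Sigma(f_U)\subset \mathbb Z_{>0}
$$
the set of all $d$ such that $f_U$ acquires slc reduction after a base change with ramification index $d$ over $P$. The choice of that base change does not matter (see Lemma \ref{criterion}). Equivalently, $d\in\Sigma(f_U)$ if and only if, after the base change, the terminal minimal model of \cite[Theorem 1.5]{fujino} has a reduced semi log canonical special fiber.

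\begin{thm}[The degrees of slc reduction]\label{semigroup}
For a subset $\Sigma\subset\mathbb Z_{>0}$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\Sigma$ is non-empty and closed under addition.
\item[(2)] $\Sigma=\Sigma(f_U)$ for a degeneration of smooth projective varieties $F$ with $K_F\sim_{\mathbb Q}0$.
\item[(3)] $\Sigma=\Sigma(f_U)$ for a degeneration of simply connected Calabi--Yau hypersurfaces in $(\mathbb P^1)^N$, for some $N$.
\end{itemize}
\end{thm}

Thus slc reduction in degrees $a$ and $b$ implies slc reduction in degree $a+b$, although the corresponding field extension need not contain either of the first two. It does not imply slc reduction in degree $\gcd(a,b)$. This fails already for K3 surfaces (see Example \ref{k3}).

The dimension is not fixed in Theorem \ref{semigroup}. The next result is a finiteness theorem in fixed dimension. It applies, for example, to Tyurin degenerations and their twists. It assumes no bound on a polarization or on the Betti numbers. For minimal dlt models, see \ref{dlt}.

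\begin{thm}[Finiteness for one-dimensional dual complexes]\label{finite}
For every $n$ there is an integer $c(n)$ with the following property. Let $f_U$ be a degeneration of smooth projective $n$-folds $F$ with $K_F\sim 0$. Assume that the dual complex of a minimal dlt model has dimension at most one. Put $e=\gcd\Sigma(f_U)$. Then
$$
\Sigma(f_U)=\{\,ed\mid d\in\mathbb Z_{>0},\ [d\alpha,d\beta]\cap\mathbb Z\ne\emptyset\,\}
$$
for some rational numbers $\alpha<\beta$ with denominators at most $c(n)$. In particular, there are only finitely many possibilities for $\frac1e\Sigma(f_U)$, and $ed\in\Sigma(f_U)$ for every $d\geq c(n)^2$.
\end{thm}

The factor $e$ cannot be bounded, as Kodaira's multiple fibers ${}_eI_b$ show. The constant $c(n)$ comes from a bound on automorphisms that fix an anti-canonical divisor pointwise. We prove it in Section \ref{sec4}.

\begin{rem}[Earlier work]
Theorem \ref{main} is an analogue of the extension theorem for stable curves in \cite{djo}. The idea of extending Calabi--Yau families over two-parameter bases is familiar from S-completeness and $\Theta$-reductivity (see \cite{abb}, and also \cite{bl}). For multi-parameter Kulikov models of K3 surfaces, see \cite{engel}. The relation between the discriminant and local stability that we use goes back to \cite{ambro} and \cite{acss}. The weight function in Section \ref{sec2} is due to \cite{ks} and \cite{mn}, and its relation to minimal dlt models is due to \cite{nx}. The semigroups defined by intervals in Theorem \ref{finite} are the proportionally modular semigroups of \cite{rosales}.
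\end{rem}

\begin{rem}[What is not proved]
We do not prove the termination of an arbitrary sequence of semi-stable flips, which is the main problem left by \cite{fujino}. For recent progress on termination, see \cite{hashizume} and \cite{hw}. We also do not know whether the finiteness in Theorem \ref{finite} holds for dual complexes of every dimension.
\end{rem}

\begin{notation}
For a prime divisor $E$ over a pair $(X,\Delta)$, we write $A(E,X,\Delta)$ for the log discrepancy, and we put $A(E,X)=A(E,X,0)$. The integral and fractional parts of $\Delta$ are $\lfloor\Delta\rfloor$ and $\{\Delta\}$. We write $L\sim_{\mathbb Q,Y}0$ if $L$ is $\mathbb Q$-linearly equivalent to the pull-back of a $\mathbb Q$-Cartier divisor on $Y$.
\end{notation}

All varieties are defined over $\mathbb C$. Our references for the minimal model program are \cite{bchm} and \cite{km}.

\section{A criterion for slc reduction}\label{sec2}

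In this section, $Y$ is a smooth quasi-projective variety and $U\subset Y$ is a dense open set. We fix a smooth projective morphism $f_U:X_U\to U$ with connected fibers $F$ such that $K_F\sim_{\mathbb Q}0$.

\begin{defn}\label{def-slc}
A flat morphism $f:X\to Y$ is {\em{locally stable}} if $K_X$ is $\mathbb Q$-Cartier and all fibers are semi log canonical. Let $Q\subset Y$ be a prime divisor. We say that $f_U$ has {\em{slc reduction at the generic point of $Q$}}, or simply {\em{along $Q$}}, if over some open neighborhood of that point it extends to a projective locally stable morphism with $K_X\sim_{\mathbb Q,Y}0$.
\end{defn}

Local stability is preserved by base change. For normal $X$, a flat morphism $f:X\to Y$ is locally stable if and only if $(X,f^*G)$ is lc for every simple normal crossing divisor $G$ on an open subset of $Y$ (see \cite[4.54 and 4.55]{kollar-fam}).

\begin{say}[Relative minimal models]\label{mmp}
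Take a smooth variety $W$, projective over $Y$, which is $X_U$ over $U$. The general fiber is a good minimal model. Hence a $K_W$-minimal model program over $Y$ with ample scaling ends with a good minimal model $f:X\to Y$ (see \cite[Theorem 2.12 and Corollary 2.9]{hx}). The variety $X$ is $\mathbb Q$-factorial and terminal.

Every vertical prime divisor on $X_U$ is a pull-back from $U$. So $K_{X_U}\sim_{\mathbb Q,U}0$, and the program is an isomorphism over $U$. We write
$$
X\overset{g}{\longrightarrow}Y'\overset{\pi}{\longrightarrow}Y
$$
for the relative canonical model. Here $\pi$ is birational and $K_X\sim_{\mathbb Q}g^*L$ for a $\pi$-ample $\mathbb Q$-divisor $L$. In particular, $K_X\sim_{\mathbb Q,Y}0$ over the generic point of every prime divisor on $Y$.
\end{say}

\begin{lem}\label{unique}
With the notation of {\em{\ref{mmp}}}, $f_U$ has slc reduction along $Q$ if and only if $(X,f^*Q)$ is lc over the generic point of $Q$.
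\end{lem}

\begin{proof}
We shrink $Y$ around the generic point of $Q$ whenever necessary. If $(X,f^*Q)$ is lc, then $f^*Q$ is semi log canonical by adjunction. So are its general fibers over $Q$. Hence $f$ is locally stable after shrinking.

Conversely, let $f_1:X_1\to Y$ be a locally stable extension with $K_{X_1}\sim_{\mathbb Q,Y}0$. We may assume that $Q$ is smooth and that $f_1$ is smooth outside $Q$. If $E$ has its center in $f_1^*Q$, then
$$
A(E,X_1)\geq\ord_E f_1^*Q\geq1.
$$
So $X_1$ is canonical. Both $X$ and $X_1$ are canonical with relatively nef canonical divisor. They are therefore crepant by the negativity lemma. Thus $(X,f^*Q)$ is lc.
\end{proof}

\begin{say}[Weights]\label{weights}
Let $t$ be a local equation of $Q$, and let $\eta$ generate $\mathcal O_Y(K_Y+Q)$ at the generic point of $Q$. Take a nowhere vanishing $\ell$-canonical form $\omega$ on the generic fiber. Then $\theta=\omega\otimes\eta^{\otimes\ell}$ is a rational $\ell$-canonical form on the total space. For a prime divisor $E$ over $X$ whose center on $Y$ is $Q$, we put
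$$
m(E)=\ord_Et,\qquad \wt(E)=\frac{1+\frac1\ell\ord_E\theta}{m(E)}.
$$
Over the generic point of $Q$, the divisor $\Div_X\theta$ is vertical and numerically trivial. Hence $\frac1\ell\Div_X\theta=\lambda f^*Q$ for some $\lambda\in\mathbb Q$, and
\begin{equation}\label{eq-wt}
\wt(E)=\lambda+\frac{A(E,X)}{m(E)}.
\end{equation}
So $\wt$ attains its minimum $\lambda+c$, where $c\leq1$ is the log canonical threshold of $f^*Q$ over the generic point of $Q$. We call $E$ {\em{essential}} if it has minimal weight. This does not depend on $\omega$ or $\eta$.
\end{say}

\begin{lem}\label{criterion}
Let $Y_1\to Y$ be a generically finite dominant morphism of smooth varieties. Let $Q_1$ be a prime divisor that dominates $Q$ with ramification index $d$. Then the pull-back of $f_U$ has slc reduction along $Q_1$ if and only if $m(E)$ divides $d$ for some essential divisor $E$ over $Q$.
\end{lem}

\begin{proof}
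First let $Y_1=Y$. If $c=1$, then every component of $f^*Q$ dominating $Q$ has multiplicity one and is essential. Conversely, if $E$ is essential and $m(E)=1$, then $c=A(E,X)\geq1$ by \eqref{eq-wt}. So the assertion follows from Lemma \ref{unique}.

In general, $\eta$ pulls back to a generator of $\mathcal O_{Y_1}(K_{Y_1}+Q_1)$ at the generic point of $Q_1$. We can therefore use the pull-back of $\theta$ to define weights over $Q_1$. Every divisor $E_1$ over $Q_1$ lies over a divisor $E$ over $Q$. Every $E$ arises in this way, since the generic fiber is geometrically integral. By Abhyankar's lemma and the ramification formula,
\begin{equation}\label{eq-bc}
m(E_1)=\frac{m(E)}{\gcd(d,m(E))},\qquad \wt(E_1)=d\cdot\wt(E).
\end{equation}
Thus $E_1$ is essential if and only if $E$ is, and $m(E_1)=1$ if and only if $m(E)$ divides $d$.
\end{proof}

\begin{say}[Minimal dlt models]\label{dlt}
Assume that $Y$ is a curve and $Q=P$. Apply \cite[Theorem 1.3]{fujino} to a simple normal crossing model, with the reduced special fiber as boundary. Near $P$, we obtain a $\mathbb Q$-factorial dlt pair $(\mathcal X,S)$, projective over $Y$, such that $S$ is the reduced special fiber and
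$$
K_{\mathcal X}+S\sim_{\mathbb Q,Y}0.
$$
We call it a {\em{minimal dlt model}}. The divisor $\frac1\ell\Div\theta+S$ is a rational multiple of the special fiber. Hence $\wt(E)$ differs from $A(E,\mathcal X,S)/m(E)$ by a constant. So the essential divisors are exactly the lc places of $(\mathcal X,S)$.
\end{say}

\begin{say}[The canonical bundle formula]\label{cbf}
Let $g:X\to Y'$ and $L$ be as in \ref{mmp}. Let $\mu:Z\to Y'$ be a projective birational morphism from a normal variety. The {\em{discriminant}} on $Z$ is
$$
B_Z=\sum_Q(1-c_Q)Q,
$$
where $c_Q$ is the log canonical threshold, over the generic point of $Q$, of the pull-back of $Q$ on a crepant model of $X$ mapping to $Z$. The {\em{moduli part}} is $M_Z=\mu^*L-K_Z-B_Z$. We have $B_{Y'}\geq0$.

We use the following result of Kawamata, Ambro, and Koll\'ar (see \cite{kawamata}, \cite{ambro}, and \cite[8.3.7 and 8.4.9]{kollar-cbf}). Up to $\mathbb Q$-linear equivalence, the moduli part depends only on the generic fiber. If $Y\setminus U$ is a simple normal crossing divisor, then it descends to $Y$. This means that there is a $\mathbb Q$-divisor $M_Y$ such that
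$$
M_Z\sim_{\mathbb Q}(\pi\circ\mu)^*M_Y
$$
for every $Z$.
\end{say}

\section{Proofs}\label{sec3}

\begin{proof}[Proof of Theorem {\em{\ref{main}}}]
We show that the model $f:X\to Y$ in \ref{mmp} has the required properties.

\begin{step}
By Lemma \ref{unique}, the pair $(X,f^*Q)$ is lc over the generic point of every prime divisor $Q\subset Y$. So $B_{Y'}$ is $\pi$-exceptional. By \ref{cbf},
$$
L\sim_{\mathbb Q}\pi^*(K_Y+M_Y)+R,\qquad R=K_{Y'}-\pi^*K_Y+B_{Y'}.
$$
The divisor $R$ is $\pi$-exceptional, and it is effective because $Y$ is smooth. It is also $\mathbb Q$-Cartier and $\pi$-ample. By the negativity lemma, $R=0$. Hence $\pi$ is finite, and so it is an isomorphism. We obtain $K_X\sim_{\mathbb Q,Y}0$ and $B_Y=0$.
\end{step}

\begin{step}
Let $\mu:Z\to Y$ be a projective birational morphism with $Z$ smooth. By \ref{cbf}, the exceptional divisor $K_Z+B_Z-\mu^*K_Y$ is $\mathbb Q$-linearly trivial. Therefore it is zero.

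Let $G$ be a simple normal crossing divisor on an open subset of $Y$. The discriminant of $(X,f^*G)$ on $Z$ is $B_Z+\mu^*G$, and
$$
K_Z+B_Z+\mu^*G=\mu^*(K_Y+G).
$$
So all its coefficients are at most one. Every vertical divisor over $X$ dominates a prime divisor on some such $Z$. It follows that $(X,f^*G)$ is lc.
\end{step}

\begin{step}
Let $y\in Y$ be a closed point and put $r=\dim Y$. Let $G_1,\dots,G_r$ be the coordinate divisors of a system of local parameters at $y$. The pair $(X,\sum f^*G_i)$ is lc, and each Cartier divisor $f^*G_i$ contains $f^{-1}(y)$. By \cite[Theorem 18.22]{fa}, every component of $f^{-1}(y)$ has codimension at least $r$. So $f$ is equidimensional. Since $X$ is Cohen--Macaulay and $Y$ is smooth, $f$ is flat. By Step 2, it is locally stable.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary {\em{\ref{cover}}}]
For every component $D_j$ of $D$, choose an essential divisor $E_j$ over $D_j$. Kawamata's covering trick gives a finite cover $Y'\to Y$ such that $Y'$ is smooth, the reduced preimage of $D$ is a simple normal crossing divisor, and every ramification index over $D_j$ is divisible by $m(E_j)$. By Lemma \ref{criterion}, Theorem \ref{main} applies over $Y'$.
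\end{proof}

The examples for Theorem \ref{semigroup} come from the following computation. It uses the standard method of initial forms.

\begin{lem}\label{polytope}
Let $N\geq3$ and let $h:\{-1,0,1\}^N\to\mathbb Z$ be a function with $h(0)=0$. Assume that the rational polytope
$$
\Pi=\{\,y\in\mathbb R^N\mid \langle v,y\rangle+h(v)\geq0\ \text{for every}\ v\,\}
$$
is non-empty and has empty interior. For general $c_v\in\mathbb C$, the equation
$$
\Phi=\sum_v c_v\,t^{h(v)}x^v=0
$$
defines, near $t=0$, a degeneration $f_U$ of simply connected Calabi--Yau hypersurfaces in $(\mathbb P^1)^N$, and
$$
\Sigma(f_U)=\{\,d\in\mathbb Z_{>0}\mid d\Pi\cap\mathbb Z^N\neq\emptyset\,\}.
$$
\end{lem}

\begin{proof}
The fiber over $t=1$ is a general anti-canonical hypersurface. So the general fiber is smooth, and it is simply connected by the Lefschetz theorem. By Bertini's theorem, we may also assume that for every non-empty set $A$ of exponents, the polynomial $\Phi_A=\sum_{v\in A}c_vx^v$ has no singular zero in the torus.

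Let $\omega$ be the residue of $\Phi^{-1}\bigwedge_i dx_i/x_i$, and let $\eta=dt/t$. For every $j$ we have
\begin{equation}\label{eq-res}
\theta=\pm\frac{1}{x_j\partial_j\Phi}\cdot\frac{dt}{t}\wedge\bigwedge_{i\neq j}\frac{dx_i}{x_i}.
\end{equation}
We put
$$
\varphi(y)=\max_v\,\bigl(-\langle v,y\rangle-h(v)\bigr),
$$
and we let $A(y)$ be the set of $v$ attaining the maximum. Then $\varphi\geq0$, and $\varphi$ vanishes exactly on $\Pi$. If $dy\in\mathbb Z^N$, then the substitution $t=u^d$, $x_i=u^{dy_i}z_i$ gives
\begin{equation}\label{eq-in}
\Phi=u^{-d\varphi(y)}\bigl(\Phi_{A(y)}(z)+u\Psi(u,z)\bigr),\qquad \Psi\in\mathbb C[u,z_1^{\pm1},\dots,z_N^{\pm1}].
\end{equation}

Let $E$ be a divisor over $t=0$. Put $d=m(E)$ and $y_i=\ord_E(x_i)/d$. Take a divisor $E_1$ over $E$ after the base change $t=u^d$. Then $u$ is a uniformizer along $E_1$, and the $z_i$ are units. Their residues form a zero of $\Phi_{A(y)}$ in the torus, and this zero is non-singular. So
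$$
\ord_{E_1}(x_j\partial_j\Phi)=-d\varphi(y)
$$
for some $j$. A wedge product of logarithmic differentials has at most a simple pole. Hence \eqref{eq-res} and \eqref{eq-bc} give
\begin{equation}\label{eq-low}
\wt(E)\geq\varphi(y)\geq0.
\end{equation}

Conversely, let $y\in\Pi$ and $dy\in\mathbb Z^N$. Since $\Pi$ has empty interior, $A(y)$ contains $0$ and at least one other vector. So $\Phi_{A(y)}$ has a zero in the torus. By \eqref{eq-in}, the hypersurface $\Phi=0$ in the coordinates $(u,z)$ is smooth over the $u$-line along its non-empty fiber $u=0$. The form $\omega$ generates its relative canonical sheaf there. A component of this fiber therefore has multiplicity one and weight zero.

By \eqref{eq-low}, the minimal weight is zero. Thus $d\Pi\cap\mathbb Z^N\neq\emptyset$ implies $d\in\Sigma(f_U)$. On the other hand, if $E$ is essential, then \eqref{eq-low} shows that $m(E)\Pi$ contains a lattice point. Lemma \ref{criterion} gives the opposite inclusion.
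\end{proof}

\begin{proof}[Proof of Theorem {\em{\ref{semigroup}}}]
It is clear that (3) implies (2).

We show that (2) implies (1). By Lemma \ref{criterion}, $\Sigma$ is non-empty. Take $a,b\in\Sigma$. After shrinking $Y$, we may assume that $t:Y\to\mathbb A^1$ is \'etale and $t^{-1}(0)=P$. Let $Y_d\to Y$ be the cover $t=u^d$. We put
$$
T=Y\times_{\mathbb A^1}\mathbb A^2,\qquad t=x^ay^b.
$$
Then $T$ is \'etale over $\mathbb A^2$, and the pull-back of $f_U$ is smooth over the complement of $\{xy=0\}$.

Consider the \'etale cover $y=z^a$ of $T\setminus\{y=0\}$. It maps smoothly to $Y_a$ by $u=xz^b$. Since $a\in\Sigma$, the family has slc reduction along $x=0$ on this cover. By Lemma \ref{criterion} with $d=1$, the same holds on $T$. In the same way, it has slc reduction along $y=0$.

By Theorem \ref{main}, the family extends to a locally stable family over all of $T$ with relatively $\mathbb Q$-trivial canonical divisor. We restrict it to the curve $\{x=y\}$, which is $Y_{a+b}$. This shows that $a+b\in\Sigma$.

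Finally, we show that (1) implies (3). Every additive semigroup of positive integers is finitely generated. Let $w_1,\dots,w_k$ generate $\Sigma$. By repeating generators, we may assume that $N=\sum w_j\geq3$. We divide the $N$ coordinates of $\mathbb R^N$ into blocks of sizes $w_1,\dots,w_k$, and define $\Pi$ by
$$
y_i\geq0,\qquad \sum_i y_i=1,\qquad y_i=y_{i'}\ \text{ if $i$ and $i'$ are in the same block}.
$$
These conditions are inequalities $\langle v,y\rangle+h(v)\geq0$ for distinct non-zero vectors $v\in\{-1,0,1\}^N$ and integers $h(v)$. For the other non-zero $v$, we take $h(v)$ so large that the inequality holds on $\Pi$. The lattice points of $d\Pi$ correspond to the solutions of $\sum a_jw_j=d$ in non-negative integers. So $\Sigma(f_U)=\Sigma$ by Lemma \ref{polytope}.
\end{proof}

\begin{ex}\label{k3}
Let $N=3$. We put
$$
h(\pm(1,-1,0))=h(\pm(0,1,-1))=0,
$$
$$
h(1,1,1)=-1,\qquad h(-1,-1,0)=1,
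$$
and we take $h(v)$ large for the other non-zero $v$. Then
$$
\Pi=\{(s,s,s)\mid 1/3\leq s\leq1/2\}.
$$
We obtain a degeneration of K3 surfaces which does not have slc reduction, but which acquires it after every ramified base change.
\end{ex}

\setcounter{step}{0}
\begin{proof}[Proof of Theorem {\em{\ref{finite}}}]
Let $(\mathcal X,S)$ be a minimal dlt model, and let $\sum m_iS_i$ be its special fiber. If $S$ is irreducible, then it is the only lc place. In this case $\Sigma(f_U)=e\mathbb Z_{>0}$, and we take $[\alpha,\beta]=[0,1]$.

So we assume that the dual complex is a connected graph with at least one edge. The lc places are the $S_i$ and the monomial divisors at the generic points of the double strata. By Lemma \ref{criterion} and \ref{dlt},
\begin{equation}\label{eq-sigma}
\Sigma(f_U)=\bigcup_{i\neq j,\ S_i\cap S_j\neq\emptyset}\bigl(\mathbb Z_{\geq0}m_i+\mathbb Z_{\geq0}m_j\bigr)\setminus\{0\}.
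\end{equation}

\begin{step}
We write $(K_{\mathcal X}+S)|_{S_i}=K_{S_i}+\Delta_i$. Since there are no triple intersections, $(S_i,\Delta_i)$ is plt. The components of $\lfloor\Delta_i\rfloor\neq0$ correspond to the edges at $S_i$.

On a small $\mathbb Q$-factorialization of $S_i$, we run a minimal model program for
$$
K_{S_i}+\{\Delta_i\}\sim_{\mathbb Q}-\lfloor\Delta_i\rfloor.
$$
By \cite[Corollary 1.3.3]{bchm}, we reach a Mori fiber space $T_i\to Z_i$. Let $\Gamma_i$ be the pushforward of $\Delta_i$ to $T_i$.

Every step is crepant for $K_{S_i}+\Delta_i$ and is positive on the reduced part of the boundary. The components of that part are disjoint as long as the pair is plt, so none of them can be contracted. They are the only lc places, so the pair stays plt. Hence $(T_i,\Gamma_i)$ is plt, and $\lfloor\Gamma_i\rfloor$ is ample over $Z_i$.
\end{step}

\begin{step}
Assume that $\lfloor\Gamma_i\rfloor$ has at least two components. One of them is ample over $Z_i$, and it would meet any vertical component. So all of them are ample over $Z_i$. Since they are disjoint, the general fiber $C$ of $T_i\to Z_i$ is $\mathbb P^1$. By $(K_{T_i}+\Gamma_i)\cdot C=0$, there are exactly two components, each has degree one on $C$, and $C$ misses $\{\Gamma_i\}$.

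A general $C$ avoids any given closed subset of codimension at least two. So we can regard $C$ as a curve on $S_i$. By the formula for the different (see \cite[Chapter 16]{fa}), $S_i$ is Cartier at every codimension one point of $S_i$ outside $\Supp\{\Delta_i\}$. Hence $S_i$ is Cartier along $C$. Let $S_{i'}$ and $S_{i''}$ be the other ends of the two edges; they may coincide. Intersecting $C$ with the special fiber gives
\begin{equation}\label{eq-rec}
m_{i'}+m_{i''}=a_im_i,\qquad a_i=-S_i\cdot C\in\mathbb Z.
\end{equation}

Thus the graph is a chain or a cycle. By \eqref{eq-rec}, the number $\gcd(m_i,m_j)$ is the same for all edges. By \eqref{eq-sigma}, it equals $e$.
\end{step}

\begin{step}
We number the vertices consecutively. We use $0\leq i\leq r$ for a chain, and we use $i\in\mathbb Z$ periodically for a cycle. Put $q_i=m_i/e$. Choose integers $p_0,p_1$ with $p_1q_0-p_0q_1=1$, and define the other $p_i$ by $p_{i-1}+p_{i+1}=a_ip_i$. By \eqref{eq-rec},
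$$
p_{i+1}q_i-p_iq_{i+1}=1
$$
for every edge. Therefore a positive integer $d$ lies in $\mathbb Z_{\geq0}q_i+\mathbb Z_{\geq0}q_{i+1}$ if and only if
$$
\frac{p_i}{q_i}\leq\frac pd\leq\frac{p_{i+1}}{q_{i+1}}
$$
for some integer $p$.

For a cycle, the lengths of these intervals are periodic, so the intervals cover $\mathbb R$. Then $\Sigma(f_U)=e\mathbb Z_{>0}$, and we take $[\alpha,\beta]=[0,1]$. For a chain, we take $\alpha=p_0/q_0$ and $\beta=p_r/q_r$. It remains to bound $q_0$; the same argument applies to $q_r$.
\end{step}

\begin{step}
Let $\widetilde{\mathcal X}$ be the normalized base change by $t=u^{m_0}$, and let $\widetilde S$ be its reduced special fiber. Then $K_{\widetilde{\mathcal X}}+\widetilde S$ is the pull-back of $K_{\mathcal X}+S$. Let $V$ be the normalization of a component over $S_0$. That component has multiplicity one.

Since $K_F\sim0$, we can take $\ell=1$ in \ref{weights}. The integral divisor $\Div\theta+\widetilde S$ is a rational multiple of $\Div u$. Its coefficient along $V$ shows that the multiple is an integer. Thus $K_{\widetilde{\mathcal X}}+\widetilde S\sim0$ near the special fiber. By adjunction,
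$$
K_V+D_V\sim0
$$
for an effective integral divisor $D_V$. The pair $(V,D_V)$ is a finite crepant cover of $(S_0,\Delta_0)$. By \cite[Proposition 5.20]{km} and its proof, it is plt, and $D_V$ is the reduced preimage of the prime divisor $\lfloor\Delta_0\rfloor$.

Let $s$ be a local equation of $S_0$ at the generic point of $\lfloor\Delta_0\rfloor$. The cyclic cover $V\to S_0$ is obtained by adjoining an $m_0$-th root of $(t/s^{m_0})|_{S_0}$. This function has order $m_1$ along $\lfloor\Delta_0\rfloor$. So the inertia group $I$ is cyclic of order
$$
m_0/\gcd(m_0,m_1)=q_0.
$$
Since the cover is abelian, $I$ fixes $D_V$ pointwise and acts on the conormal lines of all its components by the same faithful character $\chi$.

Let $V'$ be the normalization of $T_0$ in $\mathbb C(V)$. The map $V\dashrightarrow V'$ is a crepant birational contraction. Hence $K_{V'}+D_{V'}\sim0$, and $(V',D_{V'})$ is a plt cover of $(T_0,\Gamma_0)$. The divisor $q_0D_{V'}$ is the pull-back of $\lfloor\Gamma_0\rfloor$, so $D_{V'}$ is ample over $Z_0$.

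Let $H$ be a connected component of a general fiber of $V'\to Z_0$, and put $D_H=D_{V'}|_H$. Since $H$ meets $D_{V'}$, it is $I$-stable, and $I$ acts faithfully on it. Moreover, $(H,D_H)$ is plt, $D_H$ is ample, and $K_H+D_H\sim0$.

If $\dim H\geq2$, then Lemma \ref{aut} below bounds $q_0$ in terms of $n$. If $\dim H=1$, then $H=\mathbb P^1$ and $D_H$ consists of two fixed points. The characters at these points are inverse to each other, and both equal $\chi$. So $q_0\leq2$.
\end{step}

We have obtained $q_0,q_r\leq c(n)$. Since $\beta-\alpha\geq1/c(n)^2$, the interval $[d\alpha,d\beta]$ contains an integer for every $d\geq c(n)^2$. This proves the last assertions.
\end{proof}

\section{Automorphisms fixing an anti-canonical divisor}\label{sec4}

In this section, we prove the bound used in Theorem \ref{finite}. The point is that an automorphism of large order would make the variety a projective cone, whose vertex could not be a rational singularity.

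\begin{lem}\label{aut}
Let $(H,D)$ be a projective plt pair of dimension $k\geq2$. Assume that $D$ is a reduced ample $\mathbb Q$-Cartier divisor and that $K_H+D\sim0$. If a cyclic group $I$ acts faithfully on $H$ and fixes $D$ pointwise, then $|I|$ is bounded in terms of $k$, provided that it is finite.
\end{lem}

\begin{proof}
The divisor $D$ is normal and connected, so it is prime. The discrepancies of exceptional divisors over $(H,D)$ are integers greater than $-1$. Hence $H$ is a Fano variety with canonical singularities. Such varieties form a bounded family by \cite[Theorem 1.1]{birkar}. So there are integers $\ell$ and $\delta$, depending only on $k$, such that $\ell D$ is a very ample Cartier divisor and embeds $H$ with degree at most $\delta$. In particular, $H$ is cut out set-theoretically by forms of degree $\delta$. We show that $|I|\leq\ell\delta$. Assume the contrary.

Let $\chi$ be the character of $I$ on the conormal line of $D$. It is faithful. Since $I$ acts trivially on $\mathbb C(D)$, a semi-invariant rational function $\phi$ has character $\chi^{\ord_D\phi}$. Take a basis
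$$
\phi_0=1,\ \phi_1,\ \dots,\ \phi_M
$$
of $H^0(H,\mathcal O_H(\ell D))$ consisting of semi-invariants. Let $j_a$ be the order of the pole of $\phi_a$ along $D$. Then $j_0=0$, and $1\leq j_a\leq\ell$ for $a\geq1$.

We let $\mathbb G_m$ act on $\mathbb P^M$ with weights $j_0,\dots,j_M$. The space of forms of degree $\delta$ vanishing on $H$ is spanned by $I$-semi-invariants. The monomials of such a semi-invariant have weights in $[0,\ell\delta]$, and these weights are congruent modulo $|I|$. So they are equal. Therefore $H$ is $\mathbb G_m$-stable.

It follows that $H\setminus D=\operatorname{Spec}R$, where $R$ is a non-negatively graded ring with $R_0=\mathbb C$. Also, $\mathbb G_m$ acts trivially on $D$, because only the coordinates of weight $\ell$ are non-zero there.

Let $\Omega$ span $H^0(H,\mathcal O_H(K_H+D))$. It is homogeneous. Its residue is a non-zero rational form on $D$, so its weight is zero. Thus the canonical module of $R$ has a non-zero element of degree zero. On the other hand, $R$ has rational singularities, so its canonical module is concentrated in positive degrees (see \cite{flenner} and \cite{watanabe}). This is a contradiction.
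\end{proof}

\end{document}
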